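\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Approximate Capacity Region of the Fading MIMO Broadcast Channel with Uncorrelated Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity region of the two-receiver MIMO broadcast channel with fast Rician fading, known at the receivers, to within $O(\log\log P)$ at power $P$. The numbers of antennas, the channel estimates at the sender, and the number, directions, and strengths of the scattered paths are all arbitrary. The gap is explicit and holds at every $P$. It depends only on the numbers of antennas and, doubly logarithmically, on the scattered power. Marton coding with independent Gaussian auxiliary random variables, that is, linearly precoded rate splitting, achieves this gap. The UV outer bound can be loose by a multiple of $\log P$ for these channels, and the converse instead uses an auxiliary receiver constructed from the code. The same method shows that Gaussian Han--Kobayashi coding is within $O(\log\log P)$ of the capacity region of the corresponding MIMO interference channel.
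\end{abstract}

\section{Introduction}
A \emph{broadcast channel with uncorrelated scattering} (BC-US) has a sender with $t$ antennas, two receivers with $r_1$ and $r_2$ antennas, and outputs
\begin{equation}\label{channel}
Y_j=\Hm_jX+Z_j,\qquad Z_j\sim\CN(0,\Id),\quad j=1,2.
\end{equation}
Its state is $(S,\Hm_1,\Hm_2)$, where $S$ is the part available to the sender. Given $S=s$, each $\Hm_j$ has the law of a matrix
\begin{equation}\label{law}
\Hm=\bar\Hm+\sum_{l=1}^{L}G_l\,u_lv_l^\dagger,\qquad G_1,\dots,G_L\text{ i.i.d. }\CN(0,1).
\end{equation}
Here $\bar\Hm$ is the sender's estimate of the channel, the unit vector $u_l\in\CC^{r_j}$ is the arrival direction of path $l$, and $v_l\in\CC^t$ gives its departure direction and strength. The parameters $L,\bar\Hm,u_l,v_l$ are arbitrary measurable functions of $(j,s)$, subject to $\E\|\Hm_j\|_F^2<\infty$.

This is the spatial form of Bello's uncorrelated scattering model~\cite{Bello}. It includes Rayleigh and Rician fading with any Kronecker correlation, matrices with independent Gaussian rows, estimation errors with a different variance on every link, and sparse multipath. For a receiver with one antenna it includes every proper Gaussian law. The following simple instance already lies beyond the reach of the UV outer bound.

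\begin{example}[Rayleigh fading with unequal antenna gains]\label{ex:uv}
Let $(t,r_1,r_2)=(3,3,2)$, let $S$ be constant, and for $\rho\ge1$ let the power be $P=\rho^4$ and
\[
\Hm_1=\mathrm{diag}(1,\rho^{-3/2},\rho^{-3/2})\,\Gm_1,\qquad \Hm_2=\rho^{-1/2}\,\Gm_2,
\]
where $\Gm_1$ and $\Gm_2$ have i.i.d.\ $\CN(0,1)$ entries.
\end{example}

The sender has a common message $M_0$ and private messages $M_1,M_2$, independent and uniform, with rates $R_0,R_1,R_2$ in nats. The state and noise sequences are i.i.d.\ and are independent of each other and of the messages. The sender knows $S^n$ and satisfies $\sum_{i=1}^n\E|X_i|^2\le nP$. Receiver $j$ knows $(S^n,\Hm_j^n)$ and decodes $(M_0,M_j)$. The capacity region $\Cr$ is defined as in~\cite{NIT}. Our results are the same whether the sender learns $S^n$ causally or noncausally.

When the sender knows the channel matrices, the private message capacity region was found in~\cite{WSS}, and for two receivers rate splitting achieves it to within a constant~\cite{LYS}. Much less is known when part of the state is hidden from the sender. Tse and Yates~\cite{TY} obtained a constant gap for arbitrary fading when every terminal has one antenna. Kim and El Gamal~\cite{KE14,KE15} solved the case in which each receiver's channel switches between two deterministic components, by matching Marton's inner bound~\cite{Marton} with the UV outer bound~\cite{UV}. They deduced the degrees of freedom (DoF) of a vector channel with two fading states, and asked what happens with more states. Marton's bound is now known to be suboptimal in general~\cite{HLL}.

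For continuous fading with several antennas, most converses concern the DoF. Davoodi and Jafar~\cite{DJ16} introduced aligned image sets to prove the conjecture of~\cite{LSW} that the DoF collapse under finite precision channel knowledge. Their bound also carries a $\log\log P$ term. The method gave the generalized DoF for two single-antenna receivers~\cite{DYJ}. Together with sum-set inequalities, it gave the MIMO DoF region when the estimation quality is described by one exponent per receiver~\cite{HRC,DJ20}. For Rayleigh fading with transmit correlation, \cite{ZNYN} gives inner and outer DoF bounds that meet for some antenna numbers and correlation ranks. We know of no earlier characterization, even of the DoF region, that covers all laws of the form~\eqref{law}.

We show that one rate region approximates $\Cr$ for every BC-US. The main step extracts, from an arbitrary code, a covariance matrix for each receiver and each transmission. It describes the part of the input that the receiver cannot resolve after it has decoded its own messages. We then introduce an auxiliary receiver with no fading whose noise covariance is the sum of the two matrices. Comparing it with the true receivers gives the rate splitting inequalities, with the extracted matrices as the covariances of the private signals.

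The result has the following consequences.
\begin{itemize}
\item It approximates the whole capacity region at finite power, uniformly over channel estimates and scattering geometries.
\item It gives the generalized DoF region for all antenna numbers and all polynomial scalings of link strengths, estimation errors, and correlations.
\item It limits the gain of any scheme over linearly precoded rate splitting to $O(\log\log P)$. This includes dirty paper coding, interference alignment, and multi-letter Marton coding.
\item It extends to non-Gaussian fading with finite differential entropy, and to the two-user MIMO interference channel.
\end{itemize}

\section{Approximate Capacity Region of the BC-US}\label{sec:result}
A tuple of random positive semidefinite $t\times t$ matrices is \emph{admissible} if it is conditionally independent of the channel matrices given $S$. Equivalently, it can be realized as a function of $S$ and an independent time-sharing random variable. For admissible $K$, let
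\[
C_j(K)=\E\log\det(\Id+\Hm_jK\Hm_j^\dagger).
\]
Put $\bar K=(P/t)\Id$. Let $\Rr$ be the set of nonnegative rate triples such that
\begin{equation}\label{region}
\begin{aligned}
R_0+R_1&\le C_1(\bar K)-C_1(K_2),\\
R_0+R_2&\le C_2(\bar K)-C_2(K_1),\\
R_0+R_1+R_2&\le C_1(\bar K)-C_1(K_2)+C_2(K_1+K_2)-C_2(K_1),\\
R_0+R_1+R_2&\le C_2(\bar K)-C_2(K_1)+C_1(K_1+K_2)-C_1(K_2)
\end{aligned}
\end{equation}
for some admissible $(K_1,K_2)$ with $K_1+K_2\preceq\bar K$. Finally, let
\[
r=r_1+r_2,\qquad \sigma^2=\max_{j}\E\|\Hm_j-\E[\Hm_j\mid S]\|_F^2,
\]
\[
\beta=\log(2r^3t^2),\qquad \Lambda=\log\bigl(1+\log(1+\sigma^2P)\bigr),\qquad \Delta=2r(5\beta+\Lambda).
\]

\begin{theorem}\label{thm:main}
For every BC-US and every $P>0$, we have $\Rr\subseteq\Cr$. Conversely, if $(R_0,R_1,R_2)\in\Cr$, then
\[
\bigl((R_0-\Delta)^+,(R_1-\Delta)^+,(R_2-\Delta)^+\bigr)\in\Rr.
\]
\end{theorem}

The gap is bounded when $\sigma^2P$ is bounded, and it is $O(\log\log P)$ when $\sigma^2$ grows at most polynomially in $P$. We have not optimized the constants.

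For achievability, let $U_0,U_1,U_2$ be i.i.d.\ $\CN(0,\Id)$, independent of the state and the time-sharing variable, and set
\[
X=(\bar K-K_1-K_2)^{1/2}U_0+K_1^{1/2}U_1+K_2^{1/2}U_2.
\]
Apply Marton's inner bound with a common message~\cite[Ch.~8]{NIT} to the memoryless channel from $(U_0,U_1,U_2)$ to the outputs $(Y_j,\Hm_j,S)$. Since $I(U_1;U_2|U_0)=0$, the bound on $2R_0+R_1+R_2$ is redundant, and the other four bounds are~\eqref{region}. Section~\ref{sec:converse} proves the converse, together with the next two propositions.

The first proposition says that regularized precoders of a specific form suffice. A \emph{label} for a law~\eqref{law} is a pair $A=(B,a)$. Here $B$ indexes a basis $(u_l)_{l\in B}$ of $\CC^{r_j}$ chosen among the arrival directions and the coordinate vectors, and $a=(a_l)_{l\in B}$ consists of nonnegative integers. Define
\begin{equation}\label{Gamma}
N_A=\sum_{l\in B}e^{a_l}u_lu_l^\dagger,\qquad
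\Gamma_A=\bigl(P^{-1}\Id+\E[\Hm^\dagger N_A^{-1}\Hm]\bigr)^{-1},
\end{equation}
where the expectation is under~\eqref{law} with $A$ fixed. Note that $0\prec\Gamma_A\preceq P\Id$.

\begin{proposition}\label{prop:explicit}
Every triple in $\Cr$ satisfies~\eqref{region}, with $\Delta$ added to each right side, for an admissible pair
\[
K_1=\Gamma_{A_2}/(2t),\qquad K_2=\Gamma_{A_1}/(2t),
\]
where $A_j$ is a random label for the law of $\Hm_j$ given $S$.
\end{proposition}

The second proposition removes the Gaussian assumption at an additive cost.

\begin{proposition}\label{prop:general}
In~\eqref{channel}, let $\Hm_j$ have an arbitrary law $F_{j,s}$ given $S=s$, with $\E\|\Hm_j\|_F^2<\infty$. Let $Q_{j,s}$ be laws of the form~\eqref{law} such that
\begin{equation}\label{dominate}
\E_{F_{j,s}}[\Hm xx^\dagger\Hm^\dagger]\preceq\E_{Q_{j,s}}[\Hm xx^\dagger\Hm^\dagger]\quad\text{for all }x\in\CC^t,
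\end{equation}
and put $\delta_j=\E\,\KL(F_{j,S}\|Q_{j,S})$. Then Theorem~\ref{thm:main} holds with $\Delta+\delta_1+\delta_2$ in place of $\Delta$, where $\sigma^2$ is computed under the laws $Q_{j,s}$.
\end{proposition}

For instance, suppose that $S$ is constant and $\Hm_j$ has finite differential entropy. Let $Q_j$ have mean $\E\Hm_j$ and independent entries of variance $\E\|\Hm_j-\E\Hm_j\|_F^2$. Then~\eqref{dominate} holds, and $\delta_j$ is finite and independent of $P$.

For a fixed BC-US with constant $S$, the DoF region is the set of limit points of $(R_0,R_1,R_2)/\log P$, over triples in $\Cr$, as $P\to\infty$. It turns out to be given by a finite linear program. For a subspace $V\subseteq\CC^t$, let $k_j(V)$ be the almost sure dimension of $\Hm_jV$. Let $\mathcal V_j$ be the finite family of subspaces
\[
\{x:\Hm_jx\in W\text{ almost surely}\},
\]
where $W$ is spanned by some of the arrival directions and coordinate vectors of receiver $j$.

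\begin{corollary}\label{cor:dof}
The DoF region consists of the nonnegative triples such that
\begin{align*}
d_0+d_1&\le k_1(\CC^t)-\E k_1(V_2),\\
d_0+d_2&\le k_2(\CC^t)-\E k_2(V_1),\\
d_0+d_1+d_2&\le k_1(\CC^t)+\E[k_2(V_1+V_2)-k_1(V_2)-k_2(V_1)],\\
d_0+d_1+d_2&\le k_2(\CC^t)+\E[k_1(V_1+V_2)-k_1(V_2)-k_2(V_1)]
\end{align*}
for some random pair $(V_1,V_2)\in\mathcal V_2\times\mathcal V_1$.
\end{corollary}
See Appendix~\ref{app:dof} for the proof.

\medskip
\noindent\textbf{Example~\ref{ex:uv} (continued).}
The logarithms of the singular values of $\Gm_j$ are integrable. Hence $C_j(\rho^x\Id)=f_j(x)\log\rho+O(1)$ uniformly in $x$, where
\[
f_1(x)=x^++2(x-3)^+,\qquad f_2(x)=2(x-1)^+.
\]
We have $f_1(4)=f_2(4)=6$, and $|f_1(x)-f_2(x)|\le1$ for $x\le4$. Every $\Gamma_A$ is a multiple of $\Id$ here, so in Proposition~\ref{prop:explicit} we can write $K_1=\rho^x\Id$ and $K_2=\rho^y\Id$ with random $x,y\le4$. In the average of the two sum-rate bounds, the coefficient of $\log\rho$ is
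\[
6+\E\Bigl[\tfrac12(f_1+f_2)(\max\{x,y\})-f_1(y)-f_2(x)\Bigr]\le\tfrac{13}2 .
\]
On the other hand, let $(K_1,K_2)$ equal $(\rho\Id,0)$ or $(0,\rho^3\Id)$ with equal probability. The right sides of~\eqref{region} then have coefficients $\frac92,6,\frac{13}2,\frac{13}2$. The sum capacity is therefore
\[
\tfrac{13}{2}\log\rho+O(\log\log\rho).
\]
Now evaluate the UV bound with $X\sim\CN(0,\bar K)$ and jointly Gaussian auxiliaries such that $\Cov(X|U_1)=\rho^3\Id$ and $\Cov(X|U_2)=\rho\Id$. Its bounds on $R_1$ and $R_2$ have coefficients $3$ and $6$. Its two sum-rate bounds have coefficients $3+f_2(3)=7$ and $6+f_1(1)=7$. Thus the UV bound exceeds the sum capacity by at least $(\frac18-o(1))\log P$.

\begin{example}[Transmit correlation~\cite{ZNYN}]
Let $\Hm_j=\Gm_j\Theta_j^{1/2}$, where $\Gm_j$ has i.i.d.\ $\CN(0,1)$ entries and $\Theta_j\succeq0$ has rank $n_j$. Suppose that the ranges of $\Theta_1$ and $\Theta_2$ intersect in dimension $n_0$. Put $m_j=\min\{r_j,n_j\}$ and $q_j=\min\{r_j,n_j-n_0\}$. Then $\mathcal V_j=\{\ker\Theta_j,\CC^t\}$, $k_j(\CC^t)=m_j$, and $k_j(\ker\Theta_1+\ker\Theta_2)=q_j$. By Corollary~\ref{cor:dof}, for all antenna numbers and ranks the private message DoF region is given by
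\begin{align*}
d_j&\le(\alpha_0+\alpha_j)m_j,\quad j=1,2,\\
d_1+d_2&\le\alpha_0\min\{m_1+q_2,\,m_2+q_1\}+\alpha_1m_1+\alpha_2m_2
\end{align*}
for some probability vector $(\alpha_0,\alpha_1,\alpha_2)$.
\end{example}

\noindent\emph{Connection to interference channels:}
Consider two senders, each with $t$ antennas, power $P$, and knowledge of $S^n$, and let
\[
Y_j=\Hm_{j1}X_1+\Hm_{j2}X_2+Z_j,\qquad j=1,2.
\]
Receiver $j$ knows $S^n$ and the sequence of matrices $\Hm_j=(\Hm_{j1},\Hm_{j2})$, and decodes the message of sender $j$. The state is i.i.d.\ and the matrices have finite second moments. Given $S$, the cross matrices $\Hm_{12}$ and $\Hm_{21}$ have laws of the form~\eqref{law}, and $\sigma^2$ refers to these two. The laws of the direct matrices are arbitrary. Let
\[
C_j(K_1,K_2)=\E\log\det(\Id+\Hm_{j1}K_1\Hm_{j1}^\dagger+\Hm_{j2}K_2\Hm_{j2}^\dagger).
\]
Han--Kobayashi coding~\cite{HK}, \cite[Sec.~6.5]{NIT} with Gaussian inputs and admissible private covariances $K_1,K_2\preceq\bar K$ achieves $R_j=R_{jc}+R_{jp}$ whenever the four parts are nonnegative and satisfy
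\begin{equation}\label{HK}
\begin{aligned}
R_{1p}&\le C_1(K_1,K_2)-C_1(0,K_2),\\
R_{1p}+R_{1c}&\le C_1(\bar K,K_2)-C_1(0,K_2),\\
R_{1p}+R_{2c}&\le C_1(K_1,\bar K)-C_1(0,K_2),\\
R_{1p}+R_{1c}+R_{2c}&\le C_1(\bar K,\bar K)-C_1(0,K_2),
\end{aligned}
\end{equation}
together with the same inequalities with the users exchanged.

\begin{theorem}\label{thm:ic}
If $(R_1,R_2)$ is achievable for this interference channel, then $((R_1-2\Delta)^+,(R_2-2\Delta)^+)$ lies in the Gaussian Han--Kobayashi region above.
\end{theorem}

The proof is given in Appendix~\ref{app:ic}. Constant gap results were known without fading~\cite{ETW,TT} and for classes of scalar fading channels~\cite{SKD}. With several antennas and partial channel knowledge, the generalized DoF were known in the symmetric case~\cite{DJsym}.

\section{Proof of the Converse}\label{sec:converse}
The proof draws on three earlier ideas. Estimating the probability that the fading maps two codewords to nearby outputs is the basis of the aligned images argument~\cite{DJ16}. Conditionally independent copies are a familiar device in converses; see for example~\cite{TT}. Auxiliary receivers were developed by Gohari and Nair~\cite{GN}. Ours is not a memoryless channel, since its noise covariance depends on the code and on the transmitted messages.

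We work in the setting of Proposition~\ref{prop:general} with $\delta_1,\delta_2,\sigma^2$ finite. Labels and the matrices~\eqref{Gamma} refer to the laws $Q_{j,s}$. For a BC-US, $Q_{j,s}=F_{j,s}$ and $\delta_j=0$. Note that $\beta\ge\log16$ and $\beta\ge\log(2t)\ge\log(1+t)$.

We first show that the covariance of $\Hm x$ has a short approximate description. This is the only step that uses the path structure in~\eqref{law}.

\begin{lemma}\label{lem:label}
Let $\Hm$ be an $r_j\times t$ matrix with law~\eqref{law}. Put $\nu=\E\|\Hm-\bar\Hm\|_F^2$ and $N(x)=\Id+\Cov(\Hm x)$. There is a list of at most $2r^2t^2$ arrival directions and coordinate vectors such that every $x\in\CC^t$ has a label $A(x)=(B,a)$, with $B$ taken from the list, satisfying
\[
N(x)\preceq N_{A(x)}\preceq e^{\beta+1}N(x),\qquad 0\le a_l\le\beta+1+\log(1+\nu|x|^2).
\]
\end{lemma}
\begin{proof}
The covariance of the entries of $\Hm$ is a sum of one Hermitian matrix per path, in a real vector space of dimension $(r_jt)^2$. By Carath\'eodory's theorem for cones, we can keep at most $(r_jt)^2$ paths and rescale their vectors $v_l$ without changing the law. Append the $r_j$ coordinate vectors to their arrival directions. Then
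\[
N(x)=\sum_l w_lu_lu_l^\dagger,
\]
where $w_l=|v_l^\dagger x|^2$ for a path and $w_l=1$ for a coordinate vector.

We use the standard choice of a basis of maximum volume (a barycentric spanner~\cite{AK}). Among index sets $B$ of size $r_j$, choose one that maximizes the determinant of $N'=\sum_{l\in B}w_lu_lu_l^\dagger$. The maximum is at least $1$. By Cramer's rule, every vector $\sqrt{w_k}u_k$ is a combination of the $\sqrt{w_l}u_l$, $l\in B$, with coefficients of modulus at most $1$. Hence $w_ku_k^\dagger N'^{-1}u_k\le r_j$. Summing over $k$ gives $\tr(N'^{-1}N(x))\le e^\beta$, so
\[
N'\preceq N(x)\preceq e^\beta N'.
\]
Fix $l\in B$. Testing $\Id\preceq e^\beta N'$ on a unit vector orthogonal to the other basis vectors gives $e^\beta w_l\ge1$. Also $w_l\le\|N(x)\|\le1+\nu|x|^2$. Thus $a_l=\lceil\beta+\log w_l\rceil$ has all the stated properties.
\end{proof}

We break ties lexicographically, which makes the labels measurable in $x$ and in the parameters of the law. The next lemma bounds two costs by one exponent: the interference caused by a Gaussian signal of covariance $\Gamma_{A(x)}$, and the length of $x$ relative to that covariance.

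\begin{lemma}\label{lem:point}
In the setting of Lemma~\ref{lem:label}, the matrix $\Gamma=\Gamma_{A(x)}$ satisfies
\[
\log\det\bigl(\Id+\E[\Hm\Gamma\Hm^\dagger]\bigr)+x^\dagger\Gamma^{-1}x
\le-\log\E e^{-|\Hm x|^2}+\frac{|x|^2}{P}+r_j(2\beta+2).
\]
\end{lemma}
\begin{proof}
Write $N=N_{A(x)}$ and $\mu=\bar\Hm x$. Since $N\succeq\Id$ and $\E[\Hm^\dagger N^{-1}\Hm]\preceq\Gamma^{-1}$,
\[
\tr\Bigl(N^{-1}\bigl(\Id+\E[\Hm\Gamma\Hm^\dagger]\bigr)\Bigr)\le r_j+t.
\]
The arithmetic--geometric mean inequality for the eigenvalues and Lemma~\ref{lem:label} give
\[
\log\det\bigl(\Id+\E[\Hm\Gamma\Hm^\dagger]\bigr)\le\log\det N+r_j\log(1+t)\le\log\det N(x)+r_j(2\beta+1).
\]
Since $N^{-1}\preceq N(x)^{-1}$, we also have
\[
x^\dagger\Gamma^{-1}x\le\frac{|x|^2}P+\E\bigl[(\Hm x)^\dagger N(x)^{-1}\Hm x\bigr]\le\frac{|x|^2}P+\mu^\dagger N(x)^{-1}\mu+r_j.
\]
Finally, $\pi^{-r_j}\E e^{-|\Hm x|^2}$ is the density at $0$ of $\Hm x+Z\sim\CN(\mu,N(x))$. Therefore
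\[
-\log\E e^{-|\Hm x|^2}=\log\det N(x)+\mu^\dagger N(x)^{-1}\mu,
\]
and adding the two bounds proves the lemma.
\end{proof}

We now apply these lemmas to the difference of two codewords that a receiver cannot tell apart. Let
\[
c_j(K|s)=\E_{F_{j,s}}\log\det(\Id+\Hm K\Hm^\dagger),\qquad
\gamma_j=\delta_j+2+r_j(2\beta+4),\qquad \eta=2\beta+\Lambda.
\]

\begin{lemma}\label{lem:copy}
Let $M$ be a finite random variable independent of the state and noise, and let $U$ be a function of $M$. Suppose that $X^n=x^n(M,S^n)$ satisfies the power constraint. For each $j$ there is a random variable $\tilde M$, with the same alphabet as $M$ and jointly distributed with $(M,S^n)$, with the following property. Let $D_i=x_i(M,S^n)-x_i(\tilde M,S^n)$, let $A_i$ be the label of $D_i$ for the law $Q_{j,S_i}$, and let $\Gamma_i=\Gamma_{A_i}$. Then
\begin{align}
I(M;Y_j^n|U,\Hm_j^n,S^n)&\ge I(M;\tilde M|U,S^n)+\sum_{i=1}^n\E\bigl[c_j(\Gamma_i|S_i)+D_i^\dagger\Gamma_i^{-1}D_i\bigr]-n\gamma_j,\label{copy}\\
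H(A^n)&\le nr_j\eta.\label{labelentropy}
\end{align}
\end{lemma}
\begin{proof}
We omit the index $j$ from $Y$, $\Hm$, and $Z$. Let $O=(U,Y^n,\Hm^n,S^n)$. Draw $\tilde M$ from the conditional law of $M$ given $O$, conditionally independently of $M$. Then $(\tilde M,O)$ and $(M,O)$ have the same law, and
\begin{align}
I(M;Y^n|U,\Hm^n,S^n)&\overset{(a)}{=}I(\tilde M;Y^n,\Hm^n|U,S^n)\nonumber\\
&\overset{(b)}{=}I(\tilde M;M,Y^n,\Hm^n|U,S^n)\nonumber\\
&\ge I(\tilde M;M|U,S^n)+I(\tilde M;\Hm^n|M,S^n)\nonumber\\
&\overset{(c)}{=}I(M;\tilde M|U,S^n)+I(M,\tilde M;\Hm^n|S^n).\label{chain}
\end{align}
Steps $(a)$ and $(c)$ use the independence of $M$ and $(\Hm^n,S^n)$. Step $(b)$ uses the Markov chain $M\to O\to\tilde M$.

Let $\tilde X_i=x_i(\tilde M,S^n)$ and $\tilde Z_i=Y_i-\Hm_i\tilde X_i$. Given $O$, the vectors $X_i,\tilde X_i$ are i.i.d., and so are $Z_i,\tilde Z_i$. The mean square difference of two such vectors is twice their mean conditional variance. Since $\Hm_iD_i=\tilde Z_i-Z_i$, we obtain
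\begin{equation}\label{moments}
\sum_i\E|D_i|^2\le2nP,\qquad \E|\Hm_iD_i|^2\le2r_j.
\end{equation}

The Donsker--Varadhan inequality states that $\KL(F\|Q)\ge\E_F\phi-\log\E_Qe^\phi$. For each value of $(M,\tilde M,S^n)$, apply it to the conditional law of $\Hm^n$, with $Q=\prod_iQ_{j,S_i}$ and $\phi=-\sum_i|\Hm_iD_i|^2$. The average of the divergence is $I(M,\tilde M;\Hm^n|S^n)+n\delta_j$. Writing $\psi_s(x)=-\log\E_{Q_{j,s}}e^{-|\Hm x|^2}$ and using~\eqref{moments}, we get
\begin{equation}\label{DV}
\sum_i\E\psi_{S_i}(D_i)\le I(M,\tilde M;\Hm^n|S^n)+n\delta_j+2nr_j.
\end{equation}
By Jensen's inequality and~\eqref{dominate}, $c_j(\Gamma|s)\le\log\det(\Id+\E_{Q_{j,s}}[\Hm\Gamma\Hm^\dagger])$. Lemma~\ref{lem:point} and~\eqref{moments} therefore give
\[
\sum_i\E\bigl[c_j(\Gamma_i|S_i)+D_i^\dagger\Gamma_i^{-1}D_i\bigr]\le\sum_i\E\psi_{S_i}(D_i)+2n+nr_j(2\beta+2).
\]
Combining this with~\eqref{chain} and~\eqref{DV} proves~\eqref{copy}.

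To prove~\eqref{labelentropy}, let $\nu(s)$ be the value of $\nu$ for $Q_{j,s}$, so that $\E\nu(S)\le\sigma^2$. We have
\[
1+\nu(S_i)|D_i|^2\le(1+\nu(S_i)P)(1+|D_i|^2/P).
\]
By Lemma~\ref{lem:label}, \eqref{moments}, and Jensen's inequality, each of the $r_j$ integers in a label has time-averaged mean at most $\beta+1+\log3+\log(1+\sigma^2P)$. A nonnegative integer random variable with mean $m$ has entropy at most $1+\log(1+m)$, which is concave in $m$. The set $B$ takes at most $(e^\beta/2)^{r_j}$ values. Hence
\[
\frac{H(A^n)}{nr_j}\le\beta-\log2+1+\log(\beta+2+\log3)+\Lambda\le2\beta+\Lambda,
\]
where the last step holds for $\beta\ge\log16$.
\end{proof}

We are ready to construct the auxiliary receiver. Fix a code of length $n$, and let $M=(M_0,M_1,M_2)$ and $U_j=(M_0,M_j)$. Apply Lemma~\ref{lem:copy} to receiver $j$ with $U=U_j$, and denote the resulting variables by $\tilde M^{(j)}$, $D_{ji}$, $A_{ji}$, and $\Gamma_{ji}$.

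The right side of~\eqref{copy} and the entropy in~\eqref{labelentropy} depend only on the law of $(M,\tilde M^{(j)},S^n)$. We may therefore generate each $\tilde M^{(j)}$ afresh from its conditional law given $(M,S^n)$, \emph{independently of the actual fading matrices and noise}. With a new independent i.i.d.\ sequence $W_i\sim\CN(0,\Id)$, define
\[
J_i=X_i+(\Gamma_{1i}+\Gamma_{2i})^{1/2}W_i,\qquad \mathbf A=(A_1^n,A_2^n),\qquad T=(\mathbf A,J^n).
\]
The auxiliary receiver observes $T$. Let $(\Gamma_1,\Gamma_2)$, jointly with the state, be distributed as $(\Gamma_{1i},\Gamma_{2i})$ at a uniformly random time $i$. This pair is admissible, and $\sum_i\E c_j(\Gamma_{ji}|S_i)=nC_j(\Gamma_j)$.

From here on, every mutual information and differential entropy is conditioned on $S^n$.

\begin{lemma}\label{lem:compare}
For $j=1,2$,
\begin{align}
I(M;Y_j^n|U_j,\Hm_j^n)&\ge I(M;T|U_j)+nC_j(\Gamma_j)-n(\gamma_j+r\eta),\label{lower}\\
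I(M;Y_j^n|M_0,\Hm_j^n)&\le I(M;T|M_0)+nC_j(\Gamma_1+\Gamma_2),\label{upper}\\
I(M;Y_j^n|\Hm_j^n)&\le nC_j(P\Id)+n.\label{single}
\end{align}
\end{lemma}
\begin{proof}
By the chain rule and~\eqref{labelentropy},
\[
I(M;T|U_j)\le I(M;\tilde M^{(j)}|U_j)+nr\eta+I(M;J^n|U_j,\tilde M^{(j)},\mathbf A).
\]
Given $(M,\tilde M^{(j)},\mathbf A,S^n)$, the $J_i$ are independent $\CN(X_i,\Gamma_{1i}+\Gamma_{2i})$. The last term is at most the mean divergence of this law from the Gaussian law with the same covariances and with means $x_i(\tilde M^{(j)},S^n)$. That mean divergence is
\[
\sum_i\E\bigl[D_{ji}^\dagger(\Gamma_{1i}+\Gamma_{2i})^{-1}D_{ji}\bigr]\le\sum_i\E\bigl[D_{ji}^\dagger\Gamma_{ji}^{-1}D_{ji}\bigr].
\]
Now~\eqref{lower} follows from~\eqref{copy}.

Next, $\Hm_j^n$ is independent of $(M,T)$ given $S^n$, and $Z_j^n$ is independent of all of these. Thus
\begin{align*}
I(M;Y_j^n|M_0,\Hm_j^n)&\le I(M;T|M_0)+h(Y_j^n|T,M_0,\Hm_j^n)-h(Z_j^n)\\
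&\le I(M;T|M_0)+\sum_i\bigl[h(Y_{ji}-\Hm_{ji}J_i\mid\mathbf A,\Hm_{ji})-h(Z_{ji})\bigr].
\end{align*}
Under this conditioning, $Y_{ji}-\Hm_{ji}J_i=Z_{ji}-\Hm_{ji}(\Gamma_{1i}+\Gamma_{2i})^{1/2}W_i$ is Gaussian with covariance $\Id+\Hm_{ji}(\Gamma_{1i}+\Gamma_{2i})\Hm_{ji}^\dagger$. This proves~\eqref{upper}.

Finally, for fixed $\Hm$ put $\Sigma=\Id+P\Hm\Hm^\dagger$. Since $\Sigma\succeq\Id$ and $\Hm^\dagger\Sigma^{-1}\Hm\preceq P^{-1}\Id$,
\[
\KL\bigl(\CN(\Hm x,\Id)\,\|\,\CN(0,\Sigma)\bigr)\le\log\det\Sigma+|x|^2/P.
\]
Summing over time and using the power constraint gives~\eqref{single}.
\end{proof}

Now take a sequence of codes achieving $(R_0,R_1,R_2)$. By Fano's inequality, for some $\epsilon_n\to0$,
\begin{align*}
n(R_0+R_1-\epsilon_n)&\le I(M;Y_1^n|\Hm_1^n)-I(M;Y_1^n|U_1,\Hm_1^n),\\
n(R_2-\epsilon_n)&\le I(M;Y_2^n|M_0,\Hm_2^n)-I(M;Y_2^n|U_2,\Hm_2^n).
\end{align*}
The first inequality, with~\eqref{lower} and~\eqref{single}, yields
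\begin{equation}\label{first}
R_0+R_1\le C_1(P\Id)-C_1(\Gamma_1)+1+\gamma_1+r\eta+\epsilon_n.
\end{equation}
Because the messages are independent,
\[
I(M;T|M_0)=I(M_1;T|M_0)+I(M;T|U_1)\le I(M;T|U_2)+I(M;T|U_1).
\]
So when we add the two Fano inequalities and apply Lemma~\ref{lem:compare}, the terms containing $T$ have a nonpositive sum. This leaves
\begin{equation}\label{sum}
\begin{aligned}
R_0+R_1+R_2\le{}& C_1(P\Id)-C_1(\Gamma_1)+C_2(\Gamma_1+\Gamma_2)-C_2(\Gamma_2)\\
&+1+\gamma_1+\gamma_2+2r\eta+2\epsilon_n.
\end{aligned}
\end{equation}
Inequalities~\eqref{first} and~\eqref{sum} also hold with the receivers exchanged, for the same pair $(\Gamma_1,\Gamma_2)$.

Set $K_1=\Gamma_2/(2t)$ and $K_2=\Gamma_1/(2t)$, so that $K_1+K_2\preceq\bar K$. For $b\ge1$,
\[
C_j(K/b)\le C_j(K)\le C_j(K/b)+r_j\log b.
\]
Passing to $(\bar K,K_1,K_2)$ therefore costs at most $r\log(2t)\le r\beta$ in each inequality. Hence~\eqref{region} holds with each right side increased by
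\[
1+\gamma_1+\gamma_2+2r\eta+r\beta+2\epsilon_n=\delta_1+\delta_2+5+r(7\beta+4)+2r\Lambda+2\epsilon_n.
\]
Since $5+4r<3\beta r$, this is less than $\delta_1+\delta_2+\Delta$ for large $n$. This proves Proposition~\ref{prop:explicit}.

The right sides of~\eqref{region} are nonnegative. If we lower every rate by $\delta_1+\delta_2+\Delta$ and truncate at zero, each left side either drops by at least this amount or becomes zero. Theorem~\ref{thm:main} and Proposition~\ref{prop:general} follow. \hfill$\square$

\section{Conclusion}
Gaussian rate splitting achieves the capacity region of every BC-US to within a gap that is doubly logarithmic in the scattered power. Gaussian Han--Kobayashi coding does the same for the interference channel. The characterization is approximate, and it concerns two receivers and fading that is independent over time.

Three questions remain beyond this method. Does the result hold for all jointly Gaussian fading laws? Block fading, viewed as one use of a larger channel, is such a law and is generally not of the form~\eqref{law}. Can the result be combined with the layering of~\cite{TY} to give a gap that is uniform over shadowing distributions unknown to the sender? What replaces~\eqref{region} for an arbitrary number of receivers?

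\appendices

\section{Proof of Corollary~\ref{cor:dof}}\label{app:dof}
Let $P>1$, and let $\Pi_V$ denote the orthogonal projection onto $V$. We write $K\asymp K'$ if $b^{-1}K\preceq K'\preceq bK$ for a constant $b$ that depends only on the channel. In that case $C_j(K)=C_j(K')+O(1)$.

We first evaluate $C_j$ along a chain of subspaces. Let $V(z)$, $0<z\le\log P$, be decreasing in $z$ with values in a fixed finite family. We claim that
\begin{equation}\label{flag}
C_j\Bigl(\Id+\int_0^{\log P}e^z\Pi_{V(z)}\,dz\Bigr)=\int_0^{\log P}k_j(V(z))\,dz+O(1).
\end{equation}
Fix an adapted orthonormal basis $(b_k)$ for each of the finitely many chains. The matrix in~\eqref{flag} is $K=\sum_k\lambda_kb_kb_k^\dagger$, where $\log\lambda_k$ is the length of the interval on which $b_k\in V(z)$. Expansion in principal minors gives
\[
\det(\Id+\Hm_jK\Hm_j^\dagger)=\sum_{\mathcal T\subseteq\{1,\dots,t\}}g_{\mathcal T}\prod_{k\in\mathcal T}\lambda_k,
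\]
where $g_{\mathcal T}$ is the Gram determinant of $(\Hm_jb_k)_{k\in\mathcal T}$. Each $g_{\mathcal T}$ is a nonnegative polynomial in Gaussian variables, so it either vanishes identically or has an integrable logarithm. Up to $O(1)$, $C_j(K)$ is thus the maximum of $\sum_{k\in\mathcal T}\log\lambda_k$ over the sets $\mathcal T$ for which these vectors are almost surely linearly independent. The greedy algorithm for matroids evaluates this maximum as the integral in~\eqref{flag}.

For achievability, take $K_j=(P/2t)\Pi_{V_j}$. Since $\Pi_{V_1}+\Pi_{V_2}\asymp\Pi_{V_1+V_2}$, the same expansion shows that~\eqref{region}, divided by $\log P$, tends to the inequalities of the corollary.

For the converse, fix a label $A=(B,a)$ for receiver~1 and let $(\xi_l)$ be the basis dual to $(u_l)_{l\in B}$. Then $N_A^{-1}=\sum_le^{-a_l}\xi_l\xi_l^\dagger$. Put $\Omega_l=\E[\Hm_1^\dagger\xi_l\xi_l^\dagger\Hm_1]$ and
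\[
V_2(z)=\bigcap_{l:a_l<z}\ker\Omega_l=\bigl\{x:\Hm_1x\in\mathrm{span}(u_l:a_l\ge z)\text{ almost surely}\bigr\}\in\mathcal V_1.
\]
Only finitely many matrices $\Omega_l$ can occur, so
\[
\Gamma_A^{-1}=P^{-1}\Id+\int_0^\infty e^{-z}\sum_{l:a_l<z}\Omega_l\,dz\asymp P^{-1}\Id+\int_0^\infty e^{-z}(\Id-\Pi_{V_2(z)})\,dz.
\]
The projections commute. On a common eigenvector that leaves $V_2(z)$ at $z=\zeta\in[0,\infty]$, the last matrix has eigenvalue $P^{-1}+e^{-\zeta}$, whose reciprocal is within a factor $2$ of $\min\{P,e^\zeta\}$. Hence
\[
K_2=\frac{\Gamma_A}{2t}\asymp\Id+\int_0^{\log P}e^z\Pi_{V_2(z)}\,dz.
\]
The same holds for $K_1$ with a chain $V_1(z)\in\mathcal V_2$, and therefore for $K_1+K_2$ with the chain $V_1(z)+V_2(z)$.

Now apply~\eqref{flag} to every term in Proposition~\ref{prop:explicit}, and take $z$ uniform on $(0,\log P]$ and independent of the labels. The normalized rates satisfy the inequalities of the corollary up to $o(1)$, with $(V_1,V_2)=(V_1(z),V_2(z))$. The set of distributions on $\mathcal V_2\times\mathcal V_1$ is compact, so every limit point satisfies them exactly. \hfill$\square$

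\section{Proof of Theorem~\ref{thm:ic}}\label{app:ic}
Fix a code of length $n$. Apply Lemma~\ref{lem:copy}, with constant $U$, to the message $M_2$ and the channel $\Hm_{12}X_2+Z_1$. Do the same for $M_1$ and the channel $\Hm_{21}X_1+Z_2$. In this appendix the labels and matrices are indexed by the \emph{sender} $k$, as $A_{ki}$ and $\Gamma_{ki}$. Generate each copy afresh from $(M_k,S^n)$, and use independent standard Gaussian vectors $W_{ki}$ to define
\[
J_{ki}=X_{ki}+\Gamma_{ki}^{1/2}W_{ki},\qquad T_k=(A_k^n,J_k^n),\qquad \tau_k=\tfrac1nI(M_k;T_k|S^n)\in[0,R_k].
\]
Given $S^n$, the pairs $(M_1,T_1)$ and $(M_2,T_2)$ are independent of each other and of the fading and noise. As before, we leave the conditioning on $S^n$ implicit, and let $(\Gamma_1,\Gamma_2)$ be the pair of matrices at a random time.

The proof of~\eqref{lower}, with a single label sequence, gives
\[
I(M_2;Y_1^n|M_1,\Hm_1^n)\ge n\bigl(\tau_2+C_1(0,\Gamma_2)-\gamma_1-r_1\eta\bigr).
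\]
Fano's inequality then yields
\begin{equation}\label{icfano}
R_1+\tau_2\le\tfrac1nI(M_1,M_2;Y_1^n|\Hm_1^n)-C_1(0,\Gamma_2)+\gamma_1+r_1\eta+\epsilon_n.
\end{equation}

Fix $\mathcal K\subseteq\{1,2\}$. Let $\Gamma'_{ki}=\Gamma_{ki}$ for $k\in\mathcal K$ and $\Gamma'_{ki}=P\Id$ otherwise. Reveal $(T_k)_{k\in\mathcal K}$ to receiver~1, and let it subtract $\sum_{k\in\mathcal K}\Hm_{1k,i}J_{ki}$ from $Y_{1i}$. The remainder is
\[
Z_{1i}-\sum_{k\in\mathcal K}\Hm_{1k,i}\Gamma_{ki}^{1/2}W_{ki}+\sum_{k\notin\mathcal K}\Hm_{1k,i}X_{ki}.
\]
Its differential entropy given the labels and the state is at most its cross entropy with respect to $\CN(0,\Sigma_i)$, where $\Sigma_i=\Id+\sum_k\Hm_{1k,i}\Gamma'_{ki}\Hm_{1k,i}^\dagger$. For $k\notin\mathcal K$ we have $\Hm_{1k,i}^\dagger\Sigma_i^{-1}\Hm_{1k,i}\preceq P^{-1}\Id$. The inputs are independent given $S^n$ but need not have mean zero, so we use the joint form of this bound: the matrix $\Hm'$ formed by the blocks $\Hm_{1k,i}$, $k\notin\mathcal K$, satisfies $\Sigma_i\succeq\Id+P\Hm'\Hm'^\dagger$ and hence $\Hm'^\dagger\Sigma_i^{-1}\Hm'\preceq P^{-1}\Id$. The Gaussian terms are independent of the inputs given the labels and the state, and their total covariance is at most $\Sigma_i$. The cross entropy is therefore at most
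\[
\E\log\det(\pi\Sigma_i)+r_1+\sum_{k\notin\mathcal K}\E|X_{ki}|^2/P.
\]
Subtracting $h(Z_{1i})=r_1\log(\pi e)$ and averaging over time gives
\begin{equation}\label{icupper}
\tfrac1nI(M_1,M_2;Y_1^n|\Hm_1^n)\le\sum_{k\in\mathcal K}\tau_k+C_1(\Gamma'_1,\Gamma'_2)+2.
\end{equation}

Set $R_{kc}=\tau_k$, $R_{kp}=R_k-\tau_k$, and $K_k=\Gamma_k/t\preceq\bar K$. Substitute~\eqref{icupper} into~\eqref{icfano} with $\mathcal K=\{1,2\},\{2\},\{1\},\emptyset$. This gives the four inequalities~\eqref{HK}, in order, with each right side increased by at most
\[
2+\gamma_1+r_1\eta+r_1\log t+\epsilon_n,
\]
which is less than $\Delta$ for large $n$. The same argument applies to receiver~2, with the same rate split and the same matrices. Lowering each of the four parts by $\Delta$ and truncating at zero makes all eight inequalities hold, and reduces each $R_j$ by at most $2\Delta$. \hfill$\square$

\end{document}
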